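\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{An Elementary Proof of the Cayley-Type Condition for Billiards within $k$ Quadrics in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Dragovi\'c and Radnovi\'c on
periodic billiard trajectories in a region bounded by $k$ confocal quadrics in
$\mathbb R^d$. Necessity, sufficiency and the length of the period are read off
from one identity, which compares the moments when the elliptic coordinates
complete their oscillations. The tools are the discriminant of a quadratic
polynomial and Lagrange's interpolation formula. It is shown that, in general,
the condition must be understood without reduction modulo periods. The condition
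for the billiard ordered game is obtained by the same argument.
\end{abstract}

\section{Introduction}

We consider a particle moving with unit speed in a region of $\mathbb R^d$,
$d\ge2$, bounded by confocal quadrics, and ask when its trajectory closes. Let us
first fix the notions involved.

Given $a_1>\dots>a_d>0$, the confocal family is
$$
Q_z:\ \frac{x_1^2}{a_1-z}+\dots+\frac{x_d^2}{a_d-z}=1,
$$
and $Q_{a_i}$ stands for the hyperplane $x_i=0$. The {\it elliptic coordinates}
of a point $x$ are the roots
$a_1\ge\lambda_1\ge a_2\ge\dots\ge a_d\ge\lambda_d$ of the polynomial
\begin{equation}\label{U}
U_x(z):=\prod_{i}(a_i-z)-\sum_{i}x_i^2\prod_{j\ne i}(a_j-z)
=\prod_{s}(\lambda_s-z).
\end{equation}
Putting $z=a_i$, we see that they determine $|x_i|$, and that $x_i=0$ exactly
when one of them equals $a_i$.

The billiard table is the region
$$
\Omega:\quad \beta_s'\le\lambda_s\le\beta_s''\qquad(1\le s\le d),
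$$
where $\beta_s'$, $\beta_s''$ are real numbers with
$a_{s+1}\le\beta_s'<\beta_s''\le a_s$, and $a_{d+1}=-\infty$. Its {\it walls} are
the non-degenerate quadrics among $Q_{\beta_s'}$, $Q_{\beta_s''}$. A trajectory
is a polygonal line $x(t)$, parametrized by arc length $t\in\mathbb R$, which
obeys the reflection law at the walls. At a corner it is reflected in each of the
walls that meet there. It has {\it caustics}
$Q_{\alpha_1},\dots,Q_{\alpha_{d-1}}$ if the line $x+tv$ of each of its segments
touches these quadrics, that is, if each $U_{x+tv}(\alpha_j)$ has zero
discriminant as a quadratic polynomial in $t$. Set
$$
\mathcal P(z)=\prod_{i=1}^d(a_i-z)\prod_{j=1}^{d-1}(\alpha_j-z).
$$
Throughout, the roots of $\mathcal P$ are distinct. This says that
$\Gamma: y^2=\mathcal P(z)$ is a smooth curve of genus $d-1$, as is presupposed
when one speaks of its Jacobian.

For one ellipse, the analytic condition for closure is due to Cayley [1].
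Poncelet's theorem was carried over to $d=3$ by Darboux [2] and to any $d$ in
[3], and Cayley's condition for one ellipsoid in $\mathbb R^d$ was found in [4].
The general case is theorem 1 of Dragovi\'c and Radnovi\'c [5]. Let
$[\gamma_s',\gamma_s'']$ be the range of $\lambda_s$ on the trajectory. Their
condition for the trajectory to be periodic, with $n_s$ points on each of
$Q_{\gamma_s'}$ and $Q_{\gamma_s''}$, is
\begin{equation}\label{jac}
\sum_{s=1}^d n_s\bigl(\mathcal A(P_{\gamma_s'})-\mathcal A(P_{\gamma_s''})\bigr)=0.
\end{equation}
Here $\mathcal A$ is the Abel-Jacobi map of $\Gamma$, and the points in the
$s$-th term are $P_\gamma=(\gamma,(-1)^s\sqrt{\mathcal P(\gamma)})$. Integrating
along the real arcs that join these points, we write (\ref{jac}) as
\begin{equation}\label{real}
\sum_{s=1}^d(-1)^sn_s\int_{\gamma_s'}^{\gamma_s''}\omega=0,
\qquad
\omega=(1,z,\dots,z^{d-2})\,\frac{dz}{\sqrt{\mathcal P(z)}}.
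\end{equation}

Two points in this statement have to be made precise. First, (\ref{real}) is an
equality in $\mathbb R^{d-1}$. It arises in this form from the integrals used in
[5], and it is quoted in this form, for one ellipsoid, in [6]. If it is read only
modulo periods, it remains necessary but is not sufficient (example 1). Second,
it describes closure in elliptic coordinates. Closure in $\mathbb R^d$ depends
also on the parities of the $n_s$, as is known for one ellipsoid [6, 7, 8].

The proof is outlined in [5] and expanded in [9]. It starts from Jacobi's
integration in elliptic coordinates [10] and relies on known results about the
position of the caustics and the ranges of the coordinates (see [11, 12]). Its
sufficiency part amounts to saying that Abelian sums determine the position of
the particle. The standard tools for such a statement are Jacobi's inversion
theorem, or the linearization of the motion on a Jacobian or on Liouville tori
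(see [13, 6]).

The goal of this paper is a complete proof, for all $k$ and $d$, which uses none
of these results. The behaviour of the coordinates follows from the fact that one
discriminant has simple roots. Inversion is replaced by the choice of a
polynomial with prescribed signs. The whole proof is contained in section 3. In
section 4 we return to the Jacobian and treat the billiard ordered game.

\section{Planar case: $d=2$}

In the plane, the quantities $\int|d\lambda_1|/\sqrt{\mathcal P(\lambda_1)}$ and
$\int|d\lambda_2|/\sqrt{\mathcal P(\lambda_2)}$ grow at the same rate along a
trajectory (lemma 1 below). Condition (\ref{real}) reads
$$
n_1I_1=n_2I_2,\qquad
I_s=\int_{\gamma_s'}^{\gamma_s''}\frac{dz}{\sqrt{\mathcal P(z)}}.
$$
So it says that $\lambda_1$ completes $n_1$ oscillations at the very moment when
$\lambda_2$ completes $n_2$. We shall show that it has this meaning in every
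dimension. The following example, which uses theorem 1, explains why periods
cannot be discarded.

\begin{example}{\rm
Let $\beta_2'<\beta_2''<\alpha_1<a_2<\beta_1'<\beta_1''<a_1$. The table is bounded
by two ellipses and two hyperbolas and lies outside the caustic $Q_{\alpha_1}$.
The ranges of the coordinates are $[\beta_s',\beta_s'']$. By moving the walls,
$I_1$ and $I_2$ can be made equal to any sufficiently small positive numbers. Put
$K=\int_{a_2}^{a_1}dz/\sqrt{\mathcal P(z)}$, so that $2K$ is a period of $dz/y$.
Take for $I_2$ a small irrational multiple of $K$, and let $I_1=I_2+2K/n$ with
$n$ a large integer. Then $nI_1-nI_2=2K$, so (\ref{jac}) holds on the Jacobian
with $n_1=n_2=n$. But $I_1/I_2$ is irrational, and no trajectory with this
caustic is periodic.}
\end{example}

\section{Periodic trajectories within $k$ confocal quadrics in $\mathbb R^d$}

We begin with the motion along one line. Write
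$w_s=\prod_{r\ne s}(\lambda_s-\lambda_r)$.

\begin{lemma}
Let a line $x+tv$, $|v|=1$, touch $Q_{\alpha_1},\dots,Q_{\alpha_{d-1}}$. Along
it, the elliptic coordinates are pairwise distinct, none of them takes any value
more than twice, $\mathcal P(\lambda_s)\ge0$, and
\begin{equation}\label{speed}
|\dot\lambda_s|=\frac{2\sqrt{\mathcal P(\lambda_s)}}{|w_s|}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Expand
$$
U_{x+tv}(z)=U(z)-2tV(z)-t^2W(z).
$$
By (\ref{U}), the leading terms of $U$ and $W$ are $(-z)^d$ and $(-z)^{d-1}$, and
$\deg V\le d-1$. So the reduced discriminant $V^2+UW$ has leading term
$(-z)^{2d-1}$. It vanishes at each $\alpha_j$ by tangency. It vanishes at each
$a_i$ because $U_{x+tv}(a_i)$ is a constant multiple of $(x_i+tv_i)^2$. Hence
$$
V^2+UW=\mathcal P .
$$
In particular $\mathcal P(\lambda_s)=V(\lambda_s)^2\ge0$ at the point $x$.

Now we use that $\mathcal P$ has no multiple root. A multiple root of $U$ would
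be some $a_i$, by interlacing. It would then be a root of $V$, and so a multiple
root of $\mathcal P$. Thus the $\lambda_s$ are distinct, and depend smoothly on
the point. A common root of $U,V,W$ would also be a multiple root of
$\mathcal P$. Thus, for each $z$, the equation $U_{x+tv}(z)=0$ has at most two
solutions $t$.

Finally, differentiate $U_{x+tv}(z)=\prod_r(\lambda_r(t)-z)$ at $t=0$ and put
$z=\lambda_s$. This gives $|\dot\lambda_sw_s|=2|V(\lambda_s)|$, which is
(\ref{speed}) at $x$. Any point of the line can serve as $x$. \hfill$\Box$

\medskip

The set $\{\mathcal P\ge0\}$ consists of $d$ disjoint closed intervals. Denote
them by $B_1,\dots,B_d$, from right to left; the last one is a half-line.

\begin{lemma}
We have $B_s\subset[a_{s+1},a_s]$, and the range of $\lambda_s$ on a trajectory
is $[\gamma_s',\gamma_s'']=B_s\cap[\beta_s',\beta_s'']$. The coordinate
$\lambda_s$ runs monotonically from one end of its range to the other and back,
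infinitely often in both directions of time. Each $x_i$ changes sign at each of
its zeros.
\end{lemma}

\noindent{\it Proof.} By lemma 1, $\lambda_s$ stays in one component of
$\{\mathcal P\ge0\}$. It is not constant, so it enters the interior of that
component. The interior contains no $a_i$, so the component lies in
$[a_{s+1},a_s]$. The $d$ components obtained in this way are therefore different,
and the $s$-th is $B_s$.

Let $J=B_s\cap[\beta_s',\beta_s'']$, and suppose $\lambda_s$ is interior to $J$.
Then $\dot\lambda_s\ne0$ by (\ref{speed}). A reflection at such a moment occurs
at a wall $Q_\beta$ with $\beta\ne\lambda_s$, and adds to the velocity a multiple
of the normal $\nu_\beta=(x_i/(a_i-\beta))_i$. Subtracting the equations of
$Q_\beta$ and $Q_{\lambda_s}$ gives $\langle\nu_\beta,\nu_{\lambda_s}\rangle=0$,
so $\dot\lambda_s$ is not changed. Thus $\lambda_s$ can turn only at the ends of
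$J$, and by lemma 1 it cannot rest there. It crosses $J$ in finite time, because
$\int_Jdz/\sqrt{\mathcal P}$ is finite, while
$|\dot\lambda_s|/\sqrt{\mathcal P(\lambda_s)}=2/|w_s|$ is bounded away from zero
in $\Omega$.

On each segment $x_i$ is affine. It is not identically zero, since no coordinate
rests at $a_i$. A reflection at a point with $x_i=0$ preserves $\dot x_i$, since
the $i$-th entry of $\nu_\beta$ vanishes there. This proves the last claim.
\hfill$\Box$

\medskip

Since the $B_s$ are disjoint, the trajectory is on $Q_{\gamma_s'}$ exactly when
$\lambda_s=\gamma_s'$, and similarly for $\gamma_s''$. In what follows, periods
need not be minimal, and points are counted once for each passage.

\begin{theorem}
Let $n_1,\dots,n_d$ be positive integers. A billiard trajectory in $\Omega$ with
caustics $Q_{\alpha_1},\dots,Q_{\alpha_{d-1}}$ is periodic in elliptic
coordinates, with exactly $n_s$ points on $Q_{\gamma_s'}$ and $n_s$ points on
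$Q_{\gamma_s''}$ per period $(1\le s\le d)$, if and only if {\rm(\ref{real})}
holds. The length of this period is
$$
T=\sum_{s=1}^d(-1)^{s-1}n_s\int_{\gamma_s'}^{\gamma_s''}
\frac{z^{d-1}dz}{\sqrt{\mathcal P(z)}} .
$$
The trajectory closes in $\mathbb R^d$ after length $T$ if and only if $n_s$ is
even whenever $\gamma_s'$ or $\gamma_s''$ is one of $a_1,\dots,a_d$. Otherwise it
closes after length $2T$.
\end{theorem}

\noindent{\it Proof.} Fix a moment $t$. Let $T_s$ be the moment when $\lambda_s$,
starting at $t$, completes $n_s$ full oscillations, that is, has travelled the
distance $2n_s(\gamma_s''-\gamma_s')$. Then $\lambda_s(T_s)=\lambda_s(t)$. The
sign of $w_s$ is $(-1)^{s-1}$, so (\ref{speed}) gives, for any polynomial $p$,
\begin{equation}\label{one}
\int_t^{T_s}\frac{p(\lambda_s)}{w_s}\,d\tau
=(-1)^{s-1}n_s\int_{\gamma_s'}^{\gamma_s''}\frac{p(z)\,dz}{\sqrt{\mathcal P(z)}}.
\end{equation}
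Denote by $L(p)$ the sum of the right-hand sides over $s$. Condition
(\ref{real}) says that $L(p)=0$ whenever $\deg p\le d-2$.

If $\deg p\le d-1$, then by Lagrange's interpolation formula
$\sum_sp(\lambda_s)/w_s$ is the coefficient $c_p$ of $z^{d-1}$ in $p$. Splitting
each integral on the left of (\ref{one}) at $T_d$ and adding, we obtain
\begin{equation}\label{key}
L(p)=c_p\,(T_d-t)+\sum_{s=1}^{d-1}\int_{T_d}^{T_s}\frac{p(\lambda_s)}{w_s}\,d\tau .
\end{equation}

If the trajectory is periodic as stated, then all the $T_s$ coincide, and
(\ref{key}) gives (\ref{real}).

Conversely, assume (\ref{real}). Any pattern of signs on the intervals
$(a_{s+1},a_s)$, $1\le s\le d-1$, is realized by a polynomial
$p=\pm\prod(z-a_i)$, with the product over a suitable subset of
$\{a_2,\dots,a_{d-1}\}$. Its degree is at most $d-2$. Give $p$ the sign of
$(-1)^{s-1}(T_s-T_d)$ on $(a_{s+1},a_s)$ whenever $T_s\ne T_d$. Since $\lambda_s$
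lies in this interval except at isolated moments, every term of the sum in
(\ref{key}) with $T_s\ne T_d$ is strictly positive. But $L(p)=c_p=0$. Hence
$T_1=\dots=T_d$.

Now (\ref{key}) with $p=z^{d-1}$ gives $T_d-t=L(z^{d-1})=T$, a number independent
of $t$. So $\lambda_s(t+T)=\lambda_s(t)$ for all $s$ and $t$, and $\lambda_s$
makes $n_s$ full oscillations per period.

It follows that $|x_i(t+T)|=|x_i(t)|$. By lemma 2, $x_i$ changes sign $n_s$ times
per period if $a_i\in\{\gamma_s',\gamma_s''\}$, and never if $a_i$ is not an end
of any range. Thus $x_i(t+T)=(-1)^{n_s}x_i(t)$ in the first case and
$x_i(t+T)=x_i(t)$ in the second. \hfill$\Box$

\medskip

By lemma 2, the condition and the length $T$ depend only on the table, the
caustics and the $n_s$. So the generalized Poncelet theorem for $\Omega$ has been
proved as well.

Let us add two remarks. First, a face $\lambda_s=a_i$, which lies in a coordinate
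hyperplane, may also be made a wall. Reflection there does not affect the
elliptic coordinates. The only change is that $x_i$ keeps its sign, so this $a_i$
is left out of the parity rule.

Second, it is enough to assume that $n_d>0$ and that the other $n_s$ are
integers. If $n_s\le0$, count the oscillations backwards, so that $T_s\le t$.
Then (\ref{one}) still holds, and the conclusion $T_s=T_d>t$ shows that
(\ref{real}) excludes this case.

\section{Conditions on the Jacobian and the billiard ordered game}

Here we need one standard fact (see [14, ch.~IIIa]): the period lattice $\Lambda$
of the differentials $(1,z,\dots,z^{d-2})\,dz/y$ on $\Gamma$ is generated by their
doubled integrals between consecutive roots of $\mathcal P$. These vectors are
real over $B_1,\dots,B_{d-1}$ and purely imaginary over the gaps. Taking real
parts, we get
\begin{equation}\label{lattice}
\Lambda\cap\mathbb R^{d-1}=2\mathbb ZK_1+\dots+2\mathbb ZK_{d-1},
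\qquad K_s=\int_{B_s}\omega .
\end{equation}

\begin{corollary}
Every periodic trajectory satisfies {\rm(\ref{jac})} on the Jacobian of $\Gamma$.
Conversely, let all walls be ellipsoids, and let {\rm(\ref{jac})} hold on the
Jacobian with $n_d>0$. Then the trajectory is periodic in elliptic coordinates,
with $m_s$ points on each of $Q_{\gamma_s'}$, $Q_{\gamma_s''}$, where $m_d=n_d$
and $m_s\equiv n_s\pmod 2$.
\end{corollary}

\noindent{\it Proof.} Modulo $\Lambda$, (\ref{real}) becomes (\ref{jac}). In the
converse, $[\gamma_s',\gamma_s'']=B_s$ for $s<d$. By (\ref{lattice}), adding
suitable even integers to $n_1,\dots,n_{d-1}$ turns (\ref{jac}) into
(\ref{real}). Apply theorem 1 and the second remark after it. \hfill$\Box$

\medskip

Example 1 shows that the assumption on the walls cannot be dropped.

In the {\it billiard ordered game} of [5], the particle is reflected at
ellipsoids $Q_{\beta_1},\dots,Q_{\beta_k}$ in cyclic order. A signature
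$(i_1,\dots,i_k)$ is prescribed. If $i_j=1$, the $j$-th reflection is from inside,
so that $\lambda_d$ has a local minimum. If $i_j=-1$, it is from outside, and
$\lambda_d$ has a local maximum. Let $\alpha$ be the smallest root of
$\mathcal P$, so that $B_d=(-\infty,\alpha]$. Two caustics are {\it of the same
type} if their parameters lie in the same interval $(a_{s+1},a_s)$. In the next
statement $P_z=(z,+\sqrt{\mathcal P(z)})$.

\begin{theorem}
A trajectory of the game with caustics $Q_{\alpha_1},\dots,Q_{\alpha_{d-1}}$ is
$k$-periodic if and only if the following two conditions hold.
\begin{itemize}
\item[\rm(a)] On the Jacobian of $\Gamma$,
$\sum_{j=1}^k i_j\bigl(\mathcal A(P_{\beta_j})-\mathcal A(P_\alpha)\bigr)$ is a
sum, possibly empty, of terms
$\mathcal A(P_{\alpha_q})-\mathcal A(P_{\alpha_{q'}})$ with $Q_{\alpha_q}$,
$Q_{\alpha_{q'}}$ of the same type.
\item[\rm(b)] If $\alpha=a_d$, then $k$ is even.
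\end{itemize}
\end{theorem}

Condition (a) is that of [5, theorem 2]. The parity condition (b) is not stated
there; for one ellipsoid it appears in [6, 8].

\medskip

\noindent{\it Proof.} The trajectory is bounded, and the proof of lemma 2 shows
that $\lambda_s$ oscillates over the whole of $B_s$ for $s<d$, that
$\lambda_d\in B_d$, and that each $x_i$ changes sign at its zeros.

Inside a segment, $\lambda_d$ can turn only at its maximal value $\alpha$. So,
between reflections $j$ and $j+1$, it rises to $\alpha$ and comes down if
$i_j=i_{j+1}=1$, and it is monotone if $i_j\ne i_{j+1}$. The case
$i_j=i_{j+1}=-1$ cannot occur. In each case the integral of
$f(\lambda_d)\,|d\lambda_d|$ over the segment is
$$
i_j\int_{\beta_j}^\alpha f\,dz+i_{j+1}\int_{\beta_{j+1}}^\alpha f\,dz .
$$
Thus $\lambda_d$ follows the same path in every round of $k$ reflections, and it
reaches the ends of its monotone pieces in the same order.

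Let $T_d$ be the moment when $\lambda_d$, starting at $t$, completes one such
round. Then (\ref{one}) holds for $s=d$ with
$n_d\int_{\gamma_d'}^{\gamma_d''}$ replaced by $\sum_ji_j\int_{\beta_j}^\alpha$,
and the proof of theorem 1 applies without further change. The elliptic
coordinates close after one round if and only if, for some integers $n_s$,
$$
(-1)^d\sum_{j=1}^ki_j\int_{\beta_j}^\alpha\omega+\sum_{s=1}^{d-1}(-1)^sn_sK_s=0 .
$$

The trajectory closes in $\mathbb R^d$ if and only if, in addition, each $x_i$
has an even number of zeros per round. If $\alpha=a_d$, then $x_d$ has
$k-2\,\#\{j:i_j=-1\}$ zeros, which gives (b). The other requirements are that
$n_s$ be even whenever an end of $B_s$, $s<d$, is one of the $a_i$. Every root of
$\mathcal P$ is an end of some $B_s\subset[a_{s+1},a_s]$. So the bounded
intervals $B_s$ with no such requirement are exactly those whose ends
$\alpha_q,\alpha_{q'}$ form a pair of the same type. For them
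$\mathcal A(P_{\alpha_q})-\mathcal A(P_{\alpha_{q'}})=\pm K_s$ modulo $\Lambda$.
By (\ref{lattice}), integers $n_s$ with the required parities exist if and only
if (a) holds. \hfill$\Box$

\section{Conclusion}

We end with a remark on sources. The periodicity conditions are due to
Dragovi\'c and Radnovi\'c [5, 9], and the parity rule is the one observed for the
ellipsoid in [6, 7, 8]. In planar domains with reflex angles, conditions of this
kind were already stated as necessary ones only [15].

Formula (\ref{speed}) and its combination with Lagrange's formula go back to
Jacobi [10], and were applied to closed polygons by Darboux [2]. The discriminant
of lemma 1 is classical; see Moser [16], its use in [9], and the account of
Jacobi's polynomials $U,V,W$ in [14]. Testing against a polynomial with
prescribed sign changes is a familiar device from the theory of orthogonal
polynomials.

What is contributed here is the way these are put together. The simplicity of the
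roots of $\mathcal P$ yields the whole qualitative picture of the motion, and
identity (\ref{key}) yields both implications and the period, with no theory of
algebraic curves or integrable systems. The limit case of billiards on a quadric,
also treated in [5], has not been considered.

\end{document}
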